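\documentclass[10pt,aps,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\N{\mathcal{N}}
\def\T{\mathcal{T}}
\def\M{\mathcal{M}}
\def\rta{{\rm RTA}}
\def\sel{\sigma_{\rm el}}

\begin{document}

\title{Exact bulk viscosity and bounds on transport coefficients\\ in the linear sigma model at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study transport in the linear sigma model with thermal masses, classical statistics and contact interactions. For a degenerate multiplet of arbitrary mass, the scalar part of the linearized collision operator factorizes and can be inverted in closed form. This gives the bulk viscosity $\zeta$ exactly, as an integral of explicit functions, and shows that it lies between one and three times its value in the relaxation time approximation (RTA). For unequal pion and sigma masses we obtain a closed formula at leading order in $m/T$, and convergent upper and lower bounds at all masses. We also prove that the RTA is a lower bound on both viscosities and on the electrical conductivity for all masses, and that for $m_\sigma\ge m_\pi$ the conductivity is at most $9/5$ of its RTA value.
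\end{abstract}

\maketitle

\section{Introduction}

The matter produced in relativistic heavy-ion collisions is well described by viscous hydrodynamics \cite{GJS}, and the measured spectra are sensitive to the bulk as well as the shear viscosity \cite{Ryu}. These coefficients are difficult to obtain from QCD near the crossover. Many estimates therefore combine an effective model with the relaxation time approximation (RTA), whose error is usually unknown.

The linear sigma model (LSM) \cite{GL} is simple enough for this error to be studied. Chakraborty and Kapusta formulated its quasiparticle kinetic theory \cite{CK}. Heffernan, Jeon and Gale \cite{HJG} computed its shear viscosity $\eta$ and electrical conductivity $\sel$ numerically with the variational method of Ref.~\cite{AMY}, and found differences from the RTA of up to a factor of about 3. They computed the bulk viscosity $\zeta$ only in the RTA, leaving open the zero modes of the multicomponent gas. Dobado and Torres-Rincon \cite{DT} evaluated $\zeta$ for the pions of the large-$N$ model at the lowest order of a polynomial expansion.

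The exact relativistic results known to us concern vanishing or small masses. For massless $\lambda\phi^4$ theory with classical statistics, the shear viscosity was found in Ref.~\cite{DMT}, the scalar spectrum of the collision operator in Ref.~\cite{MDN}, and the full spectrum by Denicol and Noronha \cite{DN}, who list a nonzero mass among the open extensions. For a constant cross section, the scalar sector has been solved at leading order in the mass \cite{WAM}. For nonrelativistic hard spheres, the radial problem has been reduced to differential equations \cite{KW,BM} and to an exact one-variable operator \cite{Karlin}. The thermal masses of the LSM are comparable to the temperature, so neither limit applies.

In this work we invert the scalar collision operator of a degenerate multiplet at arbitrary $m/T$. The main results are the exact bulk viscosity, Eq.~(\ref{eq:zeta}), and the bounds $\zeta_\rta\le\zeta\le3\zeta_\rta$. The same inverse gives a rigorous error bar for the gas with unequal masses. All results are analytic.

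Sec.~\ref{sec:framework} defines the model and constructs a bulk source compatible with the zero modes. Sec.~\ref{sec:rta} shows that the RTA is a lower bound. The scalar problem is solved in Sec.~\ref{sec:exact}, and the three transport coefficients are discussed in Sec.~\ref{sec:results}. The appendices treat the mean field and complete the proofs of the upper bounds.

\section{Theoretical framework}\label{sec:framework}

\subsection{The linear sigma model}

The Lagrangian is
\begin{equation}
\mathcal L=\tfrac12(\partial\sigma)^2+\tfrac12(\partial\vec\pi)^2-\frac\lambda4(\sigma^2+\vec\pi^2-f_0^2)^2+H\sigma .
\end{equation}
We make the approximations of Ref.~\cite{HJG}. The quasiparticles obey classical statistics and have energies $E_a=(p^2+m_a^2)^{1/2}$, with mean-field masses $m_a$. They scatter only through the tree-level four-point vertex. For the Cartesian fields the amplitude is $\M=-2\lambda(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})$, so that
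\begin{equation}\label{eq:M2}
|\M|^2=4\lambda^2(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}+6\delta_{abcd}),
\end{equation}
where $\delta_{abcd}$ is one if all four indices agree and zero otherwise. Throughout, ``exact'' refers to this kinetic theory.

The conductivity requires the charged basis, in which $\vec\pi^2=2\pi^+\pi^-+(\pi^0)^2$. The amplitudes with an incoming $\pi^+$ are
\begin{equation}\label{eq:charged}
\M=\begin{cases}
-4\lambda, & \pi^+\pi^\pm\to\pi^+\pi^\pm,\\
-2\lambda, & \pi^+\pi^0\to\pi^+\pi^0,\quad \pi^+\sigma\to\pi^+\sigma,\quad \pi^+\pi^-\to\pi^0\pi^0,\ \sigma\sigma .
\end{cases}
\end{equation}
For the two processes in the first line, Ref.~\cite{HJG} lists the Cartesian values $-6\lambda$ and $-2\lambda$. We return to this difference in Sec.~\ref{sec:cond}.

\subsection{Thermodynamic quantities and zero modes}

Binary collisions conserve the total number of quasiparticles. The local equilibrium distribution is therefore $f_a=e^{\alpha-\beta E_a}$, with $\beta=1/T$ and a common $\alpha$. We evaluate all coefficients at $\alpha=0$, but allow $\alpha$ to change as the gas expands. We write
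\begin{equation}
\int_p=\int\frac{d^3p}{(2\pi)^3},\qquad (\phi,\psi)=\sum_a\int_p f_a\phi_a\psi_a .
\end{equation}

In an isotropic expansion with rate $\theta=\nabla\cdot\mathbf u$, momenta in the local rest frame change as $\dot p=-\theta p/3$. Hence
\begin{equation}\label{eq:Ma}
\dot E_a=\frac\theta3\left(\frac{M_a}{E_a}-E_a\right),\qquad M_a\equiv m_a^2+\frac{3}{2\theta}\frac{dm_a^2}{dt}.
\end{equation}
The quantity $M_a$ equals $m_a^2$ for a constant mass and vanishes in a scale-invariant theory. It is obtained from the gap equations in Appendix~\ref{app:MF}. Along a trajectory $d\ln f_a/dt=\beta\theta X^\zeta_a$, where
\begin{equation}\label{eq:source}
X^\zeta_a=-\frac13\left(\frac{M_a}{E_a}-c_0-c_1E_a\right),\qquad
c_0=\frac{3\dot\alpha}{\beta\theta},\quad c_1=1-\frac{3\dot\beta}{\beta\theta}.
\end{equation}
The number and energy moments of the collision term vanish, so the Boltzmann equation requires
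\begin{equation}\label{eq:orth}
(X^\zeta,1)=(X^\zeta,E)=0 .
\end{equation}
These two linear equations fix $c_0$ and $c_1$ for any number of species. This is the usual Chapman--Enskog solvability condition.

The source used in Ref.~\cite{HJG} has $\dot\alpha=0$ and in general violates the first condition. With that source the linearized Boltzmann equation has no solution unless number-changing reactions are added \cite{JY}. We use Eq.~(\ref{eq:source}) both in the exact calculation and in the RTA. It describes expansions that are slow compared with binary collisions and fast compared with number-changing reactions.

\section{The relaxation time approximation}\label{sec:rta}

\subsection{Boltzmann equation and definitions}

Write the distribution as $f_a(1+\phi_a)$, with $f_a$ evaluated at the true quasiparticle energy. The linearized collision term is $-f_a(\C\phi)_a$. Define
\begin{equation}
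d\Gamma=\tfrac12|\M|^2(2\pi)^4\delta^4(p_a+p_b-p_c-p_d)\,f_af_b\prod_{i=a,b,c,d}\frac{d^3p_i}{(2\pi)^32E_i}.
\end{equation}
The operator $\C$ and the collision frequency $\omega_a(E)=1/\tau_a(E)$ correspond to the quadratic forms
\begin{align}
\D[\phi]&=(\phi,\C\phi)=\frac14\sum_{abcd}\int d\Gamma\,(\phi_a+\phi_b-\phi_c-\phi_d)^2
=\sum_{abcd}\int d\Gamma\,(\phi_a^2+\phi_a\phi_b-2\phi_a\phi_c),\label{eq:D}\\
\N[\phi]&=(\phi,\omega\phi)=\sum_{abcd}\int d\Gamma\,\phi_a^2 .
\end{align}
We work with real functions of finite $\N$. Since $0\le\D\le4\N$, it suffices to prove relations between the two forms on a dense set.

For a source $X$, the variational functional \cite{AMY} and its RTA counterpart have the extremal values
\begin{equation}\label{eq:Q}
Q[X]=\sup_\phi\{2(X,\phi)-\D[\phi]\},\qquad
Q_\rta[X]=\sup_\phi\{2(X,\phi)-\N[\phi]\}=(X,\tau X).
\end{equation}
The transport coefficients are
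\begin{equation}
\eta=\beta\,Q[p_xp_y/E_a],\qquad \sel=\beta\,Q[e_ap_z/E_a],\qquad \zeta=\beta\,Q[X^\zeta],
\end{equation}
where $e_a$ is the electric charge. The last relation follows by equating the entropy production $\D[\phi]$ of the solution of $\C\phi=-\beta\theta X^\zeta$ with its hydrodynamic value $\beta\zeta\theta^2$. Replacing $Q$ by $Q_\rta$ gives the energy-dependent RTA. Both functionals in Eq.~(\ref{eq:Q}) are concave, so $\phi$ may be taken to have the symmetries of the source.

\subsection{The RTA as a lower bound}

Energy conservation gives $f_af_b=(f_af_bf_cf_d)^{1/2}$. We write the delta function in $d\Gamma$ as an integral over a four-vector $y$ and introduce
\begin{equation}
\{F_a,\Phi_a\}(y)=\int_p\frac{\sqrt{f_a}}{2E_a}\,\{1,\phi_a\}\,e^{-ip\cdot y}.
\end{equation}
For bounded $\phi$, a product of two such functions is the Fourier transform of a square-integrable function of the total momentum, so Plancherel's theorem justifies this step.

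The viscosities involve isoscalar perturbations, for which we may use Eq.~(\ref{eq:M2}). Equation~(\ref{eq:D}) becomes
\begin{equation}
\N-\D=2\lambda^2\int d^4y\,(2W_1-{\rm Re}\,W_2),
\end{equation}
with
\begin{align}
W_1&=\sum_a|\Phi_a|^2\sum_b|F_b|^2+\Big|\sum_a\Phi_aF_a^*\Big|^2+6\sum_a|\Phi_aF_a|^2+\Big|\sum_a\Phi_aF_a\Big|^2,\\
W_2&=\sum_a\Phi_a^2\sum_bF_b^{*2}+2\Big(\sum_a\Phi_aF_a^*\Big)^2+6\sum_a(\Phi_aF_a^*)^2 .
\end{align}
A term-by-term comparison shows that $|W_2|\le2W_1$ at every $y$.

For the conductivity, $\phi_{\pi^\pm}=\pm\chi$ and the neutral species are unperturbed. Let $\Phi$ be the transform of $\chi$. Summing the channels of Eq.~(\ref{eq:charged}), as detailed in Appendix~\ref{app:cond}, gives
\begin{equation}\label{eq:odd}
\N-\D=2\lambda^2\int d^4y\,\Big\{10\left[2|\Phi F_\pi|^2+{\rm Re}(\Phi F_\pi^*)^2\right]+2\left[2|\Phi F_\sigma|^2+{\rm Re}(\Phi F_\sigma^*)^2\right]\Big\},
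\end{equation}
which is also nonnegative. Thus $\D\le\N$ and $Q\ge Q_\rta$ in both cases. For all values of $m_\pi$ and $m_\sigma$,
\begin{equation}\label{eq:lower}
\eta\ge\eta_\rta,\qquad \sel\ge\sigma_\rta,\qquad \zeta\ge\zeta_\rta .
\end{equation}

\section{Exact solution of the variational problem}\label{sec:exact}

We first consider $d$ species of equal mass $m$, with the amplitude (\ref{eq:M2}) and a common isotropic source. The case $d=4$ is the chirally symmetric phase, $d=3$ is a gas of pions alone, and $d=1$ is $\lambda\phi^4$ theory. We use the variables
\begin{equation}
x=E/T,\qquad z=m/T,\qquad w(x)=\sqrt{x^2-z^2}.
\end{equation}

\subsection{Factorization of the collision operator}

At fixed energies, $\int d\Omega_1d\Omega_2\,\delta^3(\mathbf P-\mathbf p_1-\mathbf p_2)$ equals $2\pi/(p_1p_2P)$ for $|p_1-p_2|<P<p_1+p_2$ and vanishes otherwise. The same holds for the outgoing pair. Suppose that $E_1$ is the smallest of the four energies. Since $E_1+E_2=E_3+E_4$ and $p(E)$ is increasing and concave, $|p_3-p_4|\le p_2-p_1$ and $p_3+p_4\ge p_1+p_2$. The two ranges of $P$ therefore overlap in an interval of length $2p_1$, and the four angular integrals give $32\pi^3p_{\min}/(p_1p_2p_3p_4)$. This reduction is known \cite{ST}. With $\frac12\sum|\M|^2=6d(d+2)\lambda^2$ it yields
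\begin{equation}\label{eq:measure}
\sum_{abcd}d\Gamma\;\to\;\gamma\,w(x_{\min})\,e^{-x_1-x_2}\,dx_1dx_2dx_3,\qquad
\gamma=\frac{3d(d+2)\lambda^2T^4}{64\pi^5}.
\end{equation}

The mass enters only through $w$, which we decompose into sharp thresholds:
\begin{equation}\label{eq:layers}
w(x_{\min})=\int_z^\infty d\epsilon\,w'(\epsilon)\prod_{i=1}^4\Theta(x_i-\epsilon).
\end{equation}
At fixed $\epsilon$ and $x_1>\epsilon$, the integral of $e^{-x_1-x_2}$ over $x_2$ and $x_3$ is $(x_1-\epsilon+1)e^{-x_1-\epsilon}$. Hence
\begin{equation}\label{eq:r}
\N[\phi]=\gamma\|\phi\|^2,\qquad \|\phi\|^2\equiv\int_z^\infty dx\,r(x)e^{-x}\phi(x)^2,\qquad
r(x)=\int_z^xd\epsilon\,w'(\epsilon)e^{-\epsilon}(x-\epsilon+1).
\end{equation}

Now evaluate the bilinear form of $\D$ at one threshold, with $\phi=e^{\mu x}$, $\psi=e^{\nu x}$ and $|\mu|,|\nu|<1/2$. Shifting all energies by $\epsilon$ produces a common factor $e^{-(2-\mu-\nu)\epsilon}$. Apart from this factor, the three terms in Eq.~(\ref{eq:D}) involve the following integrals over positive energies:
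\begin{align}
\phi_1\psi_1:&\quad\int dx\,(x+1)\,e^{-(1-\mu-\nu)x}=\frac{2-\mu-\nu}{(1-\mu-\nu)^2},\label{eq:loss}\\
\phi_1\psi_2:&\quad\int dx\,dx'\,(x+x')\,e^{-(1-\mu)x-(1-\nu)x'}=\frac{2-\mu-\nu}{(1-\mu)^2(1-\nu)^2},\\
\phi_1\psi_3:&\quad\int dx\,dx'\,e^{-\max(x,x')+\mu x+\nu x'}=\frac{2-\mu-\nu}{(1-\mu-\nu)(1-\mu)(1-\nu)}.
\end{align}
With the weights $1,1,-2$ they add up to a perfect square,
\begin{equation}
(2-\mu-\nu)\left[\frac1{1-\mu-\nu}-\frac1{(1-\mu)(1-\nu)}\right]^2
=\frac{2-\mu-\nu}{(1-\mu-\nu)^2}\,\frac{\mu^2}{(1-\mu)^2}\,\frac{\nu^2}{(1-\nu)^2}.
\end{equation}
The right-hand side is the loss term (\ref{eq:loss}) times one factor for each function. To interpret these factors, define
\begin{equation}
(U\phi)(x)=\int_0^\infty dy\,e^{-y}\phi(x+y),\qquad B=1-U .
\end{equation}
Here $U$ is the inverse of $1-\partial_x$, so $B=-\partial_xU$ and $B^2e^{\mu x}=\mu^2(1-\mu)^{-2}e^{\mu x}$. Since $B$ does not depend on $\epsilon$, we can integrate over thresholds with Eq.~(\ref{eq:layers}). Differentiation at $\mu=\nu=0$ extends the result to polynomials, which are dense because the weight in Eq.~(\ref{eq:r}) decays exponentially. We conclude that
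\begin{equation}\label{eq:factor}
\D[\phi]=\N[B^2\phi].
\end{equation}
For every mass, the exact quadratic form is the RTA form evaluated on $B^2\phi$.

The massless limit provides a check. There $r=x$, and the Laguerre polynomials obey $BL_n^{(1)}=L_{n-1}^{(1)}$ and $\|L_n^{(1)}\|^2=n+1$. Equation~(\ref{eq:factor}) gives $\C L_n^{(1)}=\frac{n-1}{n+1}\,\omega L_n^{(1)}$ for $n\ge1$, which is the scalar spectrum of Refs.~\cite{MDN,DN}.

\subsection{Inversion}

Let $X$ be any isotropic source that satisfies Eq.~(\ref{eq:orth}), with $EX$ bounded by a polynomial. Then
\begin{equation}
(X,\phi)=\frac{d\,T^3}{2\pi^2}\int_z^\infty dx\,q\,\phi,\qquad q=x\,w\,e^{-x}X .
\end{equation}
Put $q_1(x)=\int_z^xq$ and $q_2(x)=\int_z^xq_1$. Both vanish at $x=z$, and by Eq.~(\ref{eq:orth}) both decay exponentially at infinity. With $h=U^2\phi$ we have $\phi=h-2h'+h''$ and $B^2\phi=h''$. Integration by parts therefore gives
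\begin{equation}\label{eq:T}
\int_z^\infty q\,\phi=\int_z^\infty(\T q)\,B^2\phi,\qquad
(\T q)(x)\equiv q+2q_1+q_2=q(x)+\int_z^xdy\,(x-y+2)\,q(y).
\end{equation}
An integration by parts in Eq.~(\ref{eq:r}) shows that the same transformation gives the collision frequency, $r=\T[we^{-x}]$.

The functional in Eq.~(\ref{eq:Q}) now depends on $\phi$ only through $B^2\phi$, and it is local in that function. The operator $B$ lowers the degree of a polynomial by exactly one, so $B^2\phi$ ranges over all polynomials. Completing the square, we obtain
\begin{equation}\label{eq:inverse}
Q[X]=\frac{16\pi d\,T^2}{3(d+2)\lambda^2}\int_z^\infty dx\,\frac{e^x\,(\T q)^2}{r}.
\end{equation}
The RTA is the same expression with $q$ in place of $\T q$. The maximizer has $h''\propto e^x\,\T q/r$, which determines the departure from equilibrium up to the two zero modes.

In Appendix~\ref{app:gap} we use Eq.~(\ref{eq:factor}) to show that every $\phi$ can be shifted by zero modes so that $\N[\phi]\le3\D[\phi]$. The shift changes neither $\D[\phi]$ nor $(X,\phi)$. It follows that
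\begin{equation}\label{eq:three}
Q_\rta[X]\le Q[X]\le3\,Q_\rta[X].
\end{equation}

\subsection{Unequal masses}

For $m_\pi\neq m_\sigma$, the reduction (\ref{eq:measure}) fails for $\pi\sigma\to\pi\sigma$ and $\pi\pi\leftrightarrow\sigma\sigma$. These reactions contribute nonnegative terms to $\D$, however. Thus $\D\ge\D_0$, where $\D_0$ contains only $\pi\pi\to\pi\pi$ and $\sigma\sigma\to\sigma\sigma$. It is a known idea that an invertible part of a collision operator yields upper bounds on transport coefficients \cite{JSW}. Equation~(\ref{eq:inverse}) supplies the required inverse.

Let $1_\sigma$ be the function equal to one for the sigma and zero for the pions. Take any finite space of isotropic, isoscalar, polynomially bounded trial functions that contains $1_\sigma$ and $E1_\sigma$. Let $\chi$ maximize the functional in this space, and define the variational estimate and its residual,
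\begin{equation}
\zeta_\chi=\beta(X^\zeta,\chi),\qquad Y=X^\zeta-\C\chi .
\end{equation}
Stationarity gives $\D[\chi]=(X^\zeta,\chi)$. Substituting $\phi=\chi+\psi$ in Eq.~(\ref{eq:Q}) then gives $\zeta=\zeta_\chi+\beta Q[Y]$.

The residual is orthogonal to $1_\sigma$ and $E1_\sigma$ by stationarity, and to $1$ and $E$ by conservation. Hence $Y_\pi$ and $Y_\sigma$ separately satisfy Eq.~(\ref{eq:orth}). Replacing $\D$ by $\D_0$ and applying Eq.~(\ref{eq:inverse}) to each multiplet, we find
\begin{equation}\label{eq:enclosure}
\zeta_\chi\le\zeta\le\zeta_\chi+\Delta_\chi,\qquad
\Delta_\chi=\frac{16\pi T}{3\lambda^2}\sum_{a=\pi,\sigma}\frac{d_a}{d_a+2}\int_{z_a}^\infty dx\,\frac{e^x}{r_a}\Big(\T\big[x\,w_ae^{-x}Y_a\big]\Big)^2 ,
\end{equation}
where $d_\pi=3$, $d_\sigma=1$, and $w$, $r$ and $\T$ are taken at the mass $m_a$.

These bounds converge. Let $\omega_a^0$ be the collision frequency belonging to $\D_0$, and let $\Lambda=\sup_{a,E}\omega_a/\omega_a^0$. This number is finite, because $E\omega_a$ is bounded while $E\omega_a^0$ is continuous and positive with a positive limit at large $E$. Equation~(\ref{eq:three}) and the inequality $Q_\rta\le Q$ give
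\begin{equation}\label{eq:efficiency}
\Delta_\chi\le3\Lambda\beta\,Q_\rta[Y]\le3\Lambda\,(\zeta-\zeta_\chi).
\end{equation}
Equation~(\ref{eq:enclosure}) shows that $\zeta$ is finite. As the trial space exhausts the polynomials for each multiplet, $\zeta_\chi\to\zeta$ by density, and therefore $\Delta_\chi\to0$.

\section{Results}\label{sec:results}

In the massless limits below we use the collision frequency that follows from Eq.~(\ref{eq:r}) for $d=4$ and $z=0$,
\begin{equation}\label{eq:omega0}
\omega=\frac{9\lambda^2T^2}{16\pi^3E}.
\end{equation}

\subsection{Electrical conductivity}\label{sec:cond}

Equation~(\ref{eq:lower}) and Appendix~\ref{app:cond} give
\begin{equation}\label{eq:sigma}
1\le\frac{\sel}{\sigma_\rta}\le
\begin{cases}3/2,&m_\sigma=m_\pi,\\ 9/5,&m_\sigma>m_\pi .\end{cases}
\end{equation}
The value $3/2$ is attained in the massless limit, where $\sel=16\pi e^2T/(3\lambda^2)$.

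Reference~\cite{HJG} reports that the two calculations of $\sel$ can differ by a factor of about 3. Equation~(\ref{eq:sigma}) excludes so large a factor for the amplitudes (\ref{eq:charged}). If the $\pi^+\pi^+$ and $\pi^+\pi^-$ amplitudes listed in that work are used instead, the massless ratio changes from $3/2$ to $17/6$. The choice of amplitudes is thus a possible origin of the difference, although we have not repeated the numerical calculation.

\subsection{Shear viscosity}

Our result for the shear viscosity is the bound $\eta\ge\eta_\rta$ at all masses. It shows that the sign of the discrepancy seen in Ref.~\cite{HJG} holds for every choice of parameters. Its size is explained by earlier work. In the massless gas $\C(p_xp_y)=\frac13\omega\,p_xp_y$ \cite{DMT,DN}, so that $\eta=3\eta_\rta=256\pi T^3/(3\lambda^2)$. We have not proved that $\eta\le3\eta_\rta$ at nonzero mass.

\subsection{Bulk viscosity}

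For a degenerate multiplet, inserting Eq.~(\ref{eq:source}) into Eq.~(\ref{eq:inverse}) gives
\begin{equation}\label{eq:zeta}
\boxed{\;\zeta=\frac{16\pi d}{27(d+2)}\,\frac{M^2}{\lambda^2T}\,I(z),\qquad
I(z)=\int_z^\infty dx\,e^x\,\frac{\big(\T[(1-b_1x-b_2x^2)\,we^{-x}]\big)^2}{\T[we^{-x}]}\;}
\end{equation}
with $\T$ defined in Eq.~(\ref{eq:T}). The conditions (\ref{eq:orth}) give
\begin{equation}
b_1=\frac{k_0k_3-k_1k_2}{k_1k_3-k_2^2},\qquad b_2=\frac{k_1^2-k_0k_2}{k_1k_3-k_2^2},
\end{equation}
where the moments $k_n=\int_z^\infty dx\,x^nwe^{-x}$ are
\begin{equation}
k_0=zK_1(z),\quad k_1=z^2K_2(z),\quad k_2=z^2k_0+3k_1,\quad k_3=3z^2k_0+(z^2+12)k_1 .
\end{equation}
In the symmetric phase $M$ is given by Eq.~(\ref{eq:Msym}). No basis has been truncated and no expansion in the mass has been made. By Eq.~(\ref{eq:three}),
\begin{equation}\label{eq:zetabounds}
\zeta_\rta\le\zeta\le3\,\zeta_\rta\qquad\text{for all } m/T .
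\end{equation}

At $z=0$ the polynomial in Eq.~(\ref{eq:zeta}) is $L_2^{(1)}/3$. Then $I(0)=1$, while the RTA gives $1/3$, so the constant 3 cannot be lowered. For $z\gg1$, put $x=z+y$. The polynomial tends to $2L_2^{(1/2)}(y)/z^2$, and $\T[\sqrt y\,e^{-y}L_2^{(1/2)}]=\frac{15}8\sqrt y\,e^{-y}$. This gives
\begin{equation}
I(z)\simeq\frac{225\sqrt2}{8\,z^{7/2}}\int_0^\infty\frac{y\,e^{-y}\,dy}{\sqrt\pi\,(y+\frac12)\,{\rm erf}\sqrt y+\sqrt y\,e^{-y}} .
\end{equation}

For unequal masses, a closed form exists at leading order in $m_a/T$, where the masses are kept only in $M_a$. Write $M_a=\bar M+\delta M_a$ with $\bar M=(3M_\pi+M_\sigma)/4$. The two parts of the source decouple, because the massless operator is symmetric under permutations of the species. The first part is covered by Eq.~(\ref{eq:zeta}). The second is $-\delta M_a/(3E)$. The function $\phi_a=\delta M_a$ is relaxed only by the reactions $aa\to bb$ with $b\ne a$, each of which has the frequency $\omega/18$. Thus
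\begin{equation}
(\C\phi)_a=\frac{\omega}{18}\sum_{b}2(\delta M_a-\delta M_b)=\frac49\,\omega\,\delta M_a .
\end{equation}
By Eq.~(\ref{eq:omega0}) this is proportional to the source, so the second part contributes $9/4$ of its RTA value. The sum is
\begin{equation}\label{eq:light}
\zeta=\frac{\pi}{\lambda^2T}\left[\frac{32}{81}\,\bar M^2+\frac16\,(M_\sigma-M_\pi)^2\right].
\end{equation}

At general masses, Eqs.~(\ref{eq:enclosure}) and (\ref{eq:efficiency}) determine $\zeta$ with a controlled error. A simple explicit bound follows from the trial function $1_\sigma$ alone:
\begin{equation}\label{eq:chem}
\zeta\ge\frac{(X^\zeta,1_\sigma)^2}{4TR},\qquad
R=\frac{3\lambda^2T}{512\pi^5}\int_{4m_\sigma^2}^\infty ds\,\sqrt s\,K_1(\sqrt s/T)\,\kappa_\pi\kappa_\sigma .
\end{equation}
Here $m_\sigma\ge m_\pi$, $\kappa_a=(1-4m_a^2/s)^{1/2}$, and $R=\D[1_\sigma]/4$ is the rate per unit volume of $\sigma\sigma\to\pi\pi$. Its form follows from the two-body phase space $\kappa_a/8\pi$ of each pair.

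This bound shows that the factor 3 in Eq.~(\ref{eq:zetabounds}) cannot hold for all mass ratios. Take constant masses and let $m_\sigma/T\to\infty$ with $m_\pi$, $T$ and $\lambda$ fixed. In terms of the sigma density $n_\sigma$, we have $(X^\zeta,1_\sigma)\simeq-(1-c_1)m_\sigma n_\sigma/3$ and $R\simeq3\lambda^2n_\sigma^2/(32\pi m_\sigma^2)$. The factor $1-c_1$ measures the cooling rate and tends to its nonzero value in the pion gas. The density cancels, and the right-hand side of the bound behaves as
\begin{equation}
\frac{8\pi}{27}\,(1-c_1)^2\,\frac{m_\sigma^4}{\lambda^2T}.
\end{equation}
In the RTA the sigma relaxes by scattering off pions, and its contribution is exponentially small. Hence $\zeta/\zeta_\rta$ grows without limit. Slow chemical relaxation has the same effect for charm quarks \cite{LS}. For $m_\sigma>2m_\pi$ the decay $\sigma\to\pi\pi$, which the contact approximation omits, would provide a faster relaxation channel.

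\section{Conclusions}

For a degenerate multiplet with contact interactions and classical statistics, the scalar collision operator factorizes at every mass. The exact bulk viscosity is the RTA integral with a transformed source, and it exceeds the RTA value by at most a factor of 3. For unequal masses the same inverse gives convergent two-sided bounds, and the RTA can fail by an arbitrarily large factor. It never overestimates any of the three coefficients in this model.

We have not found a closed form for $\zeta$ at arbitrary unequal masses, or the corresponding upper bound on $\eta$. The factorization also relies on the exponential equilibrium distribution and on a constant amplitude. Bose statistics, sigma exchange and number-changing reactions require a separate treatment, for which Eq.~(\ref{eq:zeta}) can serve as a benchmark at finite mass.

\appendix

\section{Mean field effects}\label{app:MF}

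The condensate $v$ and the masses obey the gap equations \cite{CK,HJG}
\begin{align}
H&=\lambda v\,(v^2+3\langle\pi^2\rangle+3\langle\sigma^2\rangle-f_0^2),\nonumber\\
m_\sigma^2&=\lambda\,(3v^2+3\langle\pi^2\rangle+3\langle\sigma^2\rangle-f_0^2),\label{eq:gap}\\
m_\pi^2&=\lambda\,(v^2+5\langle\pi^2\rangle+\langle\sigma^2\rangle-f_0^2),\nonumber
\end{align}
where the fluctuation of one field is $\langle\psi_a^2\rangle=\int_pf_a/E_a$. During the expansion the element $d^3p$ contracts at the rate $\theta$. Equations~(\ref{eq:Ma}) and (\ref{eq:source}) then give
\begin{equation}\label{eq:Gdot}
\frac1\theta\frac{d\langle\psi_a^2\rangle}{dt}=-\frac23\langle\psi_a^2\rangle+\int_pf_a\left(\frac{\beta X_a^\zeta}{E_a}-\frac{M_a}{3E_a^3}\right).
\end{equation}
The time derivatives of Eqs.~(\ref{eq:gap}), together with Eq.~(\ref{eq:orth}), are five linear equations for $M_\pi$, $M_\sigma$, $c_0$, $c_1$ and $\dot v/\theta$.

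In the symmetric phase, $H=v=0$ and $m^2=\lambda(6\langle\psi^2\rangle-f_0^2)$. The source is $X^\zeta=-\frac13M(1/E)_\perp$, where $(1/E)_\perp=(1-b_1x-b_2x^2)/E$ is the part of $1/E$ orthogonal to $1$ and $E$. Inserting Eq.~(\ref{eq:Gdot}) into the definition of $M$ gives $M=-\lambda f_0^2-3\lambda\Xi M$, that is,
\begin{equation}\label{eq:Msym}
M=-\frac{\lambda f_0^2}{1+3\lambda\Xi},\qquad \Xi=\int_pf\left[\frac1{E^3}+\beta\,(1/E)_\perp^2\right].
\end{equation}

\section{Details of the bound on the bulk viscosity}\label{app:gap}

Equation~(\ref{eq:r}) implies
\begin{equation}
r(z)=0,\qquad r'=w'e^{-x}+\int_z^xd\epsilon\,w'e^{-\epsilon}>0,\qquad r''=w''e^{-x}\le0 .
\end{equation}
For $z>0$, $r'$ behaves as $(x-z)^{-1/2}$ at threshold. The measure $d\rho=r'e^{-x}dx$ therefore has a finite total weight $Z$.

Let $\phi$ be a polynomial and $u=U\phi$, so that $\phi=u-u'$ and $B\phi=-u'$. Then
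\begin{equation}
\|\phi\|^2-\|B\phi\|^2=-\int_z^\infty dx\,r\,(e^{-x}u^2)'=\int d\rho\,u^2 .
\end{equation}
Apply this identity to both $\phi$ and $B\phi$. With $h=U^2\phi$ we have $U\phi=h-h'$ and $UB\phi=-h'$, and so
\begin{equation}\label{eq:twice}
\|\phi\|^2=\|h''\|^2+2\int d\rho\,h'^2-\int_z^\infty dx\,r'\,(e^{-x}h^2)' .
\end{equation}
Adding zero modes to $\phi$ adds an arbitrary linear function to $h$. We choose it so that $h(z)=0$ and $\int d\rho\,h'=0$. The last term in Eq.~(\ref{eq:twice}), including its sign, then equals $\int dx\,r''e^{-x}h^2\le0$, with no boundary contribution.

It remains to bound the middle term. We use a standard argument for one-dimensional Poincar\'e inequalities (see, e.g., Ref.~\cite{CW}). The function $\xi=r/r'-1$ satisfies
\begin{equation}
\xi'=1-\frac{r\,r''}{r'^2}\ge1,\qquad \int_t^\infty d\rho\,\xi=-\int_z^td\rho\,\xi=r(t)e^{-t}.
\end{equation}
For $x<y$, the Cauchy--Schwarz inequality and $y-x\le\xi(y)-\xi(x)$ give
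\begin{equation}
[h'(y)-h'(x)]^2\le[\xi(y)-\xi(x)]\int_x^ydt\,h''(t)^2 .
\end{equation}
Integrate this with $d\rho(x)\,d\rho(y)$ over $x<y$. The left-hand side becomes $Z\int d\rho\,h'^2$, because $h'$ has zero mean. On the right-hand side the coefficient of $h''(t)^2$ is
\begin{equation}
\int_z^td\rho\int_t^\infty d\rho\,\xi-\int_t^\infty d\rho\int_z^td\rho\,\xi=Z\,r(t)e^{-t}.
\end{equation}
Hence $\int d\rho\,h'^2\le\|h''\|^2$. Equation~(\ref{eq:twice}) now gives $\|\phi\|^2\le3\|B^2\phi\|^2$, which by Eq.~(\ref{eq:factor}) is $\N[\phi]\le3\D[\phi]$.

\section{Details of the bound on the conductivity}\label{app:cond}

Let $\phi_{\pi^\pm}=\pm\chi$, with $\chi$ odd in $\mathbf p$. For $a=\pi^+$, the table lists the sum of $|\M|^2/(2\lambda^2)$ over ordered final states. The three rows include the charge signs of the three terms in Eq.~(\ref{eq:D}).
\begin{center}
\begin{tabular}{c|cccccc}
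 & $\pi^+\pi^+$ & $\pi^+\pi^-$ elastic & $\pi^+\pi^-\to\pi^0\pi^0$ & $\pi^+\pi^0$ & $\pi^+\pi^-\to\sigma\sigma$ & $\pi^+\sigma$\\ \hline
$\phi_a^2$ & $8$ & $16$ & $2$ & $4$ & $2$ & $4$\\
$\phi_a\phi_b$ & $8$ & $-16$ & $-2$ & $0$ & $-2$ & $0$\\
$\phi_a\phi_c$ & $8$ & $0$ & $0$ & $2$ & $0$ & $2$
\end{tabular}
\end{center}
The $\pi^-$ contributes equally. The last two rows give Eq.~(\ref{eq:odd}).

Define $J_j=\int d\Gamma\,\chi_1\chi_j$ for four particles of mass $m_\pi$ with $\frac12|\M|^2=1$. The purely pionic columns contribute
\begin{equation}
\N_{\pi\pi}=60\lambda^2J_1,\qquad
\D_{\pi\pi}=20\lambda^2(3J_1-J_2-2J_3)=20\lambda^2\left[2J_1-2J_2+(J_1+J_2-2J_3)\right].
\end{equation}
The combination $J_1+J_2-2J_3$ is the integral of a square, as in Eq.~(\ref{eq:D}), and is nonnegative.

We next show that $J_2\le0$. Integration over the final state leaves the kernel $\kappa_\pi(s)/8\pi$ between $\chi_1$ and $\chi_2$. Now $\kappa_\pi=1-\sum_{n\ge1}a_n(4m_\pi^2/s)^n$ with all $a_n>0$, and the constant term drops out because $\chi$ is odd. The representation
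\begin{equation}
\frac1s=\int\frac{d^3k}{4\pi|\mathbf k|}\,e^{-k\cdot p_1}e^{-k\cdot p_2},\qquad k^0=|\mathbf k|,
\end{equation}
shows that $1/s$ and all its positive integer powers are positive semidefinite kernels. Hence $J_2\le0$ and $\D_{\pi\pi}\ge40\lambda^2J_1$.

For equal masses, the two sigma columns multiply both forms by $6/5$, so $\D\ge\frac23\N$. For $m_\sigma>m_\pi$, the collision frequencies of those two columns are smaller than at equal masses. For annihilation this follows from $\kappa_\sigma\le\kappa_\pi$. For elastic scattering with a fixed four-momentum transfer $\ell$ to the pion, the sigma phase space is
\begin{equation}
\int_{p_b,p_d}\frac{(2\pi)^4\delta^4(p_b-p_d-\ell)}{4E_bE_d}\,f_b
=\frac{T}{8\pi|\boldsymbol\ell|}\exp\left[-\frac{\beta}{2}\left(\ell^0+|\boldsymbol\ell|\sqrt{1-\frac{4m_\sigma^2}{\ell^2}}\,\right)\right],
\end{equation}
which decreases with $m_\sigma$ because $\ell^2<0$. Therefore $\N\le72\lambda^2J_1$ and $\D\ge\D_{\pi\pi}\ge\frac59\N$. These two inequalities give the upper bounds in Eq.~(\ref{eq:sigma}).

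In the massless limit the RTA solution is $\chi\propto p_z$, by Eq.~(\ref{eq:omega0}). Paired with any other function it has $J_2=0$, since $\kappa_\pi=1$, and $2J_3=J_1$, by momentum conservation. Thus $\C\phi=\frac23\omega\phi$ and $\sel=\frac32\sigma_\rta$. With the amplitudes $-6\lambda$ and $-2\lambda$ in the first two columns, the first and third rows sum to 34 and 22 in place of 36 and 12. The ratio is then $34/(34-22)=17/6$.

\begin{thebibliography}{99}
\bibitem{GJS} C.~Gale, S.~Jeon and B.~Schenke, Int. J. Mod. Phys. A \textbf{28}, 1340011 (2013).
\bibitem{Ryu} S.~Ryu \emph{et al.}, Phys. Rev. Lett. \textbf{115}, 132301 (2015).
\bibitem{GL} M.~Gell-Mann and M.~L\'evy, Nuovo Cimento \textbf{16}, 705 (1960).
\bibitem{CK} P.~Chakraborty and J.~I.~Kapusta, Phys. Rev. C \textbf{83}, 014906 (2011), arXiv:1006.0257.
\bibitem{HJG} M.~Heffernan, S.~Jeon and C.~Gale, Phys. Rev. C \textbf{102}, 034906 (2020), arXiv:2005.12793.
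\bibitem{AMY} P.~Arnold, G.~D.~Moore and L.~G.~Yaffe, JHEP \textbf{11}, 001 (2000), arXiv:hep-ph/0010177.
\bibitem{DT} A.~Dobado and J.~M.~Torres-Rincon, Phys. Rev. D \textbf{86}, 074021 (2012), arXiv:1206.1261.
\bibitem{DMT} K.~Dusling, G.~D.~Moore and D.~Teaney, Phys. Rev. C \textbf{81}, 034907 (2010), arXiv:0909.0754.
\bibitem{MDN} N.~Mullins, G.~S.~Denicol and J.~Noronha, arXiv:2207.07786.
\bibitem{DN} G.~S.~Denicol and J.~Noronha, arXiv:2209.10370.
\bibitem{WAM} D.~Wagner, V.~E.~Ambru\c{s} and E.~Moln\'ar, arXiv:2309.09335.
\bibitem{KW} I.~Ku\v{s}\v{c}er and M.~M.~R.~Williams, Phys. Fluids \textbf{10}, 1922 (1967).
\bibitem{BM} A.~V.~Bobylev and E.~Mossberg, Kinet. Relat. Models \textbf{1}, 521 (2008).
\bibitem{Karlin} I.~Karlin, arXiv:2609.09548.
\bibitem{JY} S.~Jeon and L.~G.~Yaffe, Phys. Rev. D \textbf{53}, 5799 (1996), arXiv:hep-ph/9512263.
\bibitem{ST} D.~V.~Semikoz and I.~I.~Tkachev, Phys. Rev. D \textbf{55}, 489 (1997).
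\bibitem{JSW} H.~H.~Jensen, H.~Smith and J.~W.~Wilkins, Phys. Rev. \textbf{185}, 323 (1969).
\bibitem{LS} M.~Laine and K.~A.~Sohrabi, Eur. Phys. J. C \textbf{75}, 80 (2015), arXiv:1410.6583.
\bibitem{CW} M.-F.~Chen and F.-Y.~Wang, Trans. Amer. Math. Soc. \textbf{349}, 1239 (1997).
\end{thebibliography}

\end{document}
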